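\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\low}{\mathrm{low}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\title{The Attainable Accuracy of Constrained Optimization\\ with Bounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how accurately a nonlinear program can be solved when the objective, the
constraints and their gradients are all observed with bounded errors. We present
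a method of SQP type for which, under a constraint qualification, every limit
point of the iterates becomes an exact KKT point after each constraint value is
changed by at most its noise level and each gradient by at most twice its noise
level. In particular, errors in the function values do not limit stationarity,
and errors in the derivatives do not limit feasibility. No deterministic method
can improve the factors one and two, provided the gradient errors are below an
explicit threshold, which is of the order of the finite difference error. Above
the threshold we determine the attainable accuracy up to an absolute constant.
The method has a computable stop test and a worst-case complexity bound. We also
sharpen the convergence theorem of Oztoprak, Byrd and Nocedal for their relaxed
line search method, and show that this method does not reach the optimal accuracy.
\end{abstract}

\section{Introduction}\label{intro}

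This paper is concerned with the nonlinear program
\begin{equation}\label{problem}
 \min_{x\in\R^n} f(x)\qquad\mbox{s.t.}\quad c_i(x)=0\ \ (i\in\cE),\qquad
 c_i(x)\le 0\ \ (i\in\cI),
\end{equation}
where $\cE$ and $\cI$ partition $\{1,\dots,m\}$ and the functions are smooth but
need not be convex. We write $c_0=f$, $a_i=\nabla c_i$ and $g=a_0$, and let $J$
be the matrix with rows $a_1^T,\dots,a_m^T$. An algorithm sees only
approximations $\tilde c_i,\tilde a_i$ that satisfy
\begin{equation}\label{noise}
 |\tilde c_i(x)-c_i(x)|\le e_i,\qquad \|\tilde a_i(x)-a_i(x)\|\le\epsilon_i,
 \qquad i=0,\dots,m .
\end{equation}
The errors are otherwise arbitrary, so they cannot be reduced by averaging.

Oztoprak, Byrd and Nocedal \cite{OBN} studied the equality constrained case, with
error bounds $\epsilon_f,\epsilon_c,\epsilon_g,\epsilon_J$ for $f,c,g,J$. They
analyzed a sequential quadratic programming (SQP) method with a relaxed Armijo
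condition. Their main theorem states that infinitely many iterates lie in a
region where
\begin{equation}\label{old}
 \|P(x)g(x)\|^2+\|c(x)\|_1=O(\epsilon_f+\epsilon_c+\epsilon_g+\epsilon_J),
\end{equation}
$P(x)$ being the orthogonal projection onto the null space of $J(x)$. The other
late iterates are confined to a level set of the merit function, which may be
large. Thus the projected gradient is bounded only by the square root of the
noise, every source of noise affects both measures of accuracy, and the bound
holds only along a subsequence.

In their concluding section, the authors of \cite{OBN} ask how well any method
can be expected to behave under bounded noise. We give an answer in which none of
these three limitations is present and the constants are exact.

\subsection{Contributions of this work}

Our main result, Theorem~\ref{main}, concerns a new method,
Algorithm~\ref{alg}. Under a constraint qualification, \emph{all} late iterates
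satisfy, up to a tolerance that tends to zero,
\begin{equation}\label{new}
 \mbox{violation of constraint $i$}\ \le\ e_i,\qquad
 \|g(x)+J(x)^T\lambda\|\ \le\ 2\epsilon_0+2\sum_{i=1}^m\epsilon_i|\lambda_i| ,
\end{equation}
for multipliers $\lambda$ that obey the sign conditions, and complementarity to
within $e_i$. In the setting of \cite{OBN}, with $\epsilon_J$ small relative to
the singular values of $J$, this gives
\begin{equation}\label{newOBN}
 \limsup_{k\to\infty}\|c(x_k)\|_\infty\le\epsilon_c,\qquad
 \limsup_{k\to\infty}\|P(x_k)g(x_k)\|=O(\epsilon_g+\epsilon_J).
\end{equation}
A stop test certifies \eqref{new} with tolerance $\delta$ after
$O(\delta^{-2}+\delta^{-3}\sum_{i\ge1}\epsilon_i^2)$ iterations.

Theorem~\ref{lower} shows that \eqref{new} is best possible. If
$2\epsilon_i^2\le L_ie_i$, where $L_i$ is the Lipschitz constant of $a_i$, then
no deterministic method can lower any one of the coefficients $e_i$ and
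$2\epsilon_i$, even at the price of raising all the others. This condition holds,
for example, when all noise levels are small and of the same order. When it
fails, we find the optimal coefficients to within a factor of $8$.

Algorithm~\ref{alg} uses bounds on $\epsilon_i$ and $L_i$, whereas the method of
\cite{OBN} uses bounds on $e_i$. We therefore also give a variant that needs only
the $e_i$, at the cost of larger constants. Finally, for the unmodified method
of \cite{OBN} and under its original hypotheses, we replace
$\epsilon_g+\epsilon_J$ in \eqref{old} by $\epsilon_g^2+\epsilon_J^2$, and we show
by examples that the remaining limitations belong to that method and not to its
analysis.

\subsection{Literature Review}

The relaxed line search of \cite{OBN} was used earlier for unconstrained problems
by Berahas, Byrd and Nocedal \cite{BBN}. The constrained theory has since been
extended in several directions. Sun and Nocedal \cite{SN} treat a trust region
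method and allow rank-deficient Jacobians. Berahas, Shi and Zhou \cite{BSZ} also
allow rank deficiency, as well as inexact steps, and prove complexity bounds for
averaged measures of stationarity and feasibility. Inequality constraints are
handled by Hansknecht, Kirches and Manns \cite{HKM} through an exact penalty
function, by Curtis, Dezfulian and W\"achter \cite{CDW} through a barrier
subproblem, and by Oztoprak and Byrd \cite{OB} through a line search SQP method.
These papers establish that a noise-dependent threshold is reached. To our
knowledge, they do not separate the effects of the errors as in \eqref{new}, keep
the whole tail of the sequence below the threshold, or prove matching lower bounds.

The step computation closest to ours is that of Sharifi, Wang and Fazlyab
\cite{SWF}. They add the worst-case terms $\epsilon_i\|s\|$ to the
linearizations, as we do, and show that a zero step at a strictly feasible point
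certifies $\|g\|\le2\epsilon_0$. They assume exact function values, inequality
constraints only, and a strictly feasible starting point, and they leave noisy
function values open.

Several other ingredients are classical. Quadratic upper models of the
constraints appear in \cite{AST}, and penalty functions with linearized
constraints in \cite{Fletcher}. Reading \eqref{new} as a backward error follows
Oettli and Prager \cite{OP}. We pass from a subsequence to the whole sequence by
the path length argument familiar from trust region methods \cite{CGT}. The
device that removes the effect of noise in the constraint values is a clipping
rule in the spirit of set-membership estimation \cite{Schweppe}; we have not seen
it used for this purpose.

\medskip\noindent
{\em Notation}. The norm $\|\cdot\|$ is Euclidean, $g_k=g(x_k)$ and so on, and
inequalities between vectors hold componentwise. The signed violation is
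$V_i(t)=t$ for $i\in\cE$ and $V_i(t)=\max\{t,0\}$ for $i\in\cI$, and
$V(z)=(V_i(z_i))_{i=1}^m$. For $\kappa=(\kappa_0,\dots,\kappa_m)\ge0$ and
$\lambda\in\R^m$ we put
\[
 N_\kappa(\lambda)=\kappa_0+\sum_{i=1}^m\kappa_i|\lambda_i|,\qquad
 \bar\kappa=\Big(\sum_{i=1}^m\kappa_i^2\Big)^{1/2},
\]
so that $N_\kappa(\lambda)\le\kappa_0+\bar\kappa\|\lambda\|$. The same notation is
used for the other vectors indexed by $0,\dots,m$.

\section{The Algorithm}

The method has parameter vectors $\omega\ge0$ and $M\ge0$ in $\R^{m+1}$, which
stand for $\epsilon$ and $L$. The error of the $i$th observed linearization along
a step $s$ is estimated by
\[
 r_i(s)=\omega_i\|s\|+\tfrac12M_i\|s\|^2,\qquad i=0,\dots,m .
\]
The observed values $\tilde c(x_k)$ do not enter the subproblem directly. In
their place we carry a vector $z_k\in\R^m$, and predict its next value by
\[
 p_{k,i}(s)=z_{k,i}+\tilde a_i(x_k)^Ts .
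\]
A new observation is allowed to correct this prediction by at most $r_i(s)$. The
largest violation that can result is
\begin{equation}\label{wdef}
 w_{k,i}(s)=\max_{|t-p_{k,i}(s)|\le r_i(s)}|V_i(t)|=
 \begin{cases}|p_{k,i}(s)|+r_i(s),& i\in\cE,\\
 \max\{p_{k,i}(s)+r_i(s),\,0\},& i\in\cI.\end{cases}
\end{equation}
Given a penalty parameter $\rho_k>0$ and a constant $b>0$, the step solves
\begin{equation}\label{sub}
 \min_{s\in\R^n}\ \ \tilde g_k^Ts+r_0(s)+\frac{\beta_k}{2}\|s\|^2
 +\frac{\rho_k}{2}\sum_{i=1}^m w_{k,i}(s)^2,\qquad \beta_k=b+\rho_k\bar\omega^2 .
\end{equation}
This problem is strongly convex, so it has a unique solution whatever the rank of
$\tilde J_k$, and it can be written as a second-order cone program. When
$\omega=M=0$ it is the SQP subproblem with Hessian $bI$ and a quadratic penalty on
the linearized constraints.

\begin{algorithm}[ht]
\caption{SQP-Type Method with Clipped Constraint Values}\label{alg}
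{\bf Input:} $x_0$, vectors $\omega,M\ge0$, constants $b,\rho_0>0$.\\
Set $z_0=\tilde c(x_0)$. {\bf For} $k=0,1,2,\dots$:
\begin{algorithmic}[1]
\State Solve \eqref{sub} for $s_k$ and set $x_{k+1}=x_k+s_k$
\State For $i=1,\dots,m$, let $z_{k+1,i}$ be the point nearest to
 $\tilde c_i(x_{k+1})$ in the interval
 \[ [\,p_{k,i}(s_k)-r_i(s_k),\ p_{k,i}(s_k)+r_i(s_k)\,] \]
\State Set $\mu_{k,i}=\rho_kw_{k,i}(s_k)$, \
 $B_k=\beta_k+N_M(\mu_k)$, \ $\chi_k=B_k\|s_k\|$
\State Set $\rho_{k+1}=2\rho_k$ if $\chi_k\le1/\rho_k$, and $\rho_{k+1}=\rho_k$
 otherwise
\end{algorithmic}
\end{algorithm}

We call $k$ a \emph{doubling iteration} if $\rho_{k+1}=2\rho_k$. Progress is
monitored by the computable quantity
\begin{equation}\label{stop}
 \delta_k=\max\Big\{2\chi_k,\ \ \|V(z_k)\|_\infty,\ \
 \max_{i\in\cI:\ \mu_{k,i}>0}(-z_{k,i})\Big\},
\end{equation}
where an empty maximum is omitted. The method may be stopped when $\delta_k$ is
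below a tolerance; in the analysis we let it run forever. Note that it never
evaluates $\tilde f$ and does not use the noise levels $e_i$.

\section{Global Convergence}\label{global}

The analysis rests on the following hypotheses. The first three are in force
throughout this section.

\begin{assum}\label{a1}
For $i=0,\dots,m$, the gradient $a_i$ is Lipschitz continuous with constant $L_i$.
\end{assum}

\begin{assum}\label{a2}
Every evaluation satisfies \eqref{noise}.
\end{assum}

\begin{assum}\label{a3}
The sequence $\{f(x_k)\}$ is bounded below, and there is a constant $G>0$ with
$\|a_i(x_k)\|\le G$ for all $k$ and $i=0,\dots,m$.
\end{assum}

The fourth is a uniform Mangasarian--Fromovitz condition, and is used only where
stated. When $\cI=\emptyset$ it says that $\sigma_{\min}(J_k)\ge\gamma$, and one
may take $\zeta=\infty$.

\begin{assum}\label{a4}
There are $\gamma,\zeta>0$ such that, for all $k$, we have
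$\|J_k^T\lambda\|\ge\gamma\|\lambda\|$ whenever $\lambda_i\ge0$ for all $i\in\cI$
and $\lambda_i=0$ for those $i\in\cI$ with $c_i(x_k)<-\zeta$.
\end{assum}

Accuracy is measured by means of the following sets.

\begin{Def}\label{crit}
Let $\xi\in\R^m$, $\kappa\in\R^{m+1}$ and $\delta$ be nonnegative. The critical
region $C(\xi,\kappa,\delta)$ consists of the points $x$ for which there is a
multiplier $\lambda\in\R^m$, with $\lambda_i\ge0$ for $i\in\cI$, such that
\begin{align*}
 |V_i(c_i(x))|&\le\xi_i+\delta &&\mbox{for } i=1,\dots,m,\\
 c_i(x)&\ge-\xi_i-\delta &&\mbox{for } i\in\cI \mbox{ with } \lambda_i>0,\\
 \|g(x)+J(x)^T\lambda\|&\le N_\kappa(\lambda)+\delta .
\end{align*}
\end{Def}

In the role of $\xi$, the symbol $e$ means $(e_1,\dots,e_m)$. A point $x$ lies in
$C(\xi,\kappa,0)$ exactly when the KKT conditions can be made to hold at $x$ by
changing each $c_i(x)$ by at most $\xi_i$ and each $a_i(x)$ by at most $\kappa_i$.
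Indeed, a nonzero residual $y=g+J^T\lambda$ is removed by subtracting
$\kappa_i\,\mathrm{sign}(\lambda_i)\,y/N_\kappa(\lambda)$ from each $a_i$, with
$\lambda_0=1$, and the converse is the triangle inequality.

\subsection{Preliminary results}

For the analysis we accumulate the predicted changes in the objective,
\[
 F_0=f(x_0),\qquad F_{k+1}=F_k+\tilde g_k^Ts_k+r_0(s_k).
\]
A run of Algorithm~\ref{alg} is called \emph{$\xi$-consistent} if there is a
constant $F_\low$ such that
\begin{equation}\label{consistent}
 F_k\ge F_\low,\qquad |z_{k,i}-c_i(x_k)|\le\xi_i
 \qquad\mbox{for all $k$ and $i=1,\dots,m$}.
\end{equation}
The first lemma is the key to the method. By construction, the clipped values
follow the linear model to within $r_i(s_k)$, as exact values would. Nevertheless
they are as accurate as fresh observations, and no error accumulates.

\begin{lem}\label{clip}
If $\omega\ge\epsilon$ and $M\ge L$, then $F_k\ge f(x_k)$ and
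$|z_{k,i}-c_i(x_k)|\le e_i$ for all $k$ and $i=1,\dots,m$. In particular, the run
is $e$-consistent.
\end{lem}

\begin{proof}
By Assumptions~\ref{a1} and \ref{a2},
\[
 |c_i(x_{k+1})-c_i(x_k)-\tilde a_i(x_k)^Ts_k|\le r_i(s_k),\qquad i=0,\dots,m .
\]
The case $i=0$ gives $F_k\ge f(x_k)$. For $i\ge1$ we use induction, the case $k=0$
being \eqref{noise}. The display and the induction hypothesis give
$|c_i(x_{k+1})-p_{k,i}(s_k)|\le e_i+r_i(s_k)$. Hence the interval in Step~2
contains a point $y$ with $|y-c_i(x_{k+1})|\le e_i$. The projection $z_{k+1,i}$
lies between $y$ and $\tilde c_i(x_{k+1})$, and both of these numbers are within
$e_i$ of $c_i(x_{k+1})$.
\end{proof}

Next we extract multipliers from the subproblem. In proofs that concern a single
iteration we drop the index $k$, and write $p_i,r_i,w_i$ for the values at $s_k$.

\begin{lem}\label{opt}
For every $k$ there are $\lambda_k\in\R^m$ and $u_k\in\R^n$, with $\|u_k\|\le1$
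and $u_k^Ts_k=\|s_k\|$, such that
\begin{equation}\label{kkt}
 \tilde g_k+\tilde J_k^T\lambda_k=-N_\omega(\mu_k)\,u_k-B_ks_k .
\end{equation}
Here $\lambda_{k,i}=\mu_{k,i}$ for $i\in\cI$, while for $i\in\cE$ we have
$|\lambda_{k,i}|\le\mu_{k,i}$ and
$\lambda_{k,i}\,p_{k,i}(s_k)=\mu_{k,i}|p_{k,i}(s_k)|$. Moreover,
\begin{gather}
 0\le\mu_{k,i}-|\lambda_{k,i}|\le\rho_kr_i(s_k),\qquad
 \big|\lambda_{k,i}/\rho_k-V_i(p_{k,i}(s_k))\big|\le r_i(s_k),\label{lammu}\\
 \|\tilde g_k+\tilde J_k^T\lambda_k\|\le N_\omega(\lambda_k)+2\chi_k .\label{res}
\end{gather}
\end{lem}

\begin{proof}
By the chain rule for convex functions, the subdifferential of
$\frac\rho2w_i^2$ at $s$ consists of the vectors
$\mu_i(\theta_i\tilde a_i+\omega_iu+M_is)$ with $u\in\partial\|\cdot\|(s)$, where
$\theta_i=1$ for $i\in\cI$ and $\theta_i\in\partial|\cdot|(p_i)$ for $i\in\cE$.
Since $\partial\|\cdot\|(s)$ is convex, the optimality condition for \eqref{sub}
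can be written with a single vector $u$. This is \eqref{kkt} with
$\lambda_i=\theta_i\mu_i$.

There are three cases in \eqref{lammu}. If $i\in\cI$, then
$\lambda_i=\mu_i=\rho\max\{p_i+r_i,0\}$. If $i\in\cE$ and $p_i\ne0$, then
$\lambda_i=\rho(p_i+r_i\,\mathrm{sign}\,p_i)$ and $|\lambda_i|=\mu_i$. If
$i\in\cE$ and $p_i=0$, then $|\lambda_i|\le\mu_i=\rho r_i$. In each case
\eqref{lammu} holds.

For $i\in\cE$ we have $\mu_i\ge\rho r_i\ge\rho\omega_i\|s\|$, and therefore
\[
 N_\omega(\mu)-N_\omega(\lambda)\le\sum_{i\in\cE}\rho\,\omega_ir_i
 \le\rho\bar\omega^2\|s\|+\tfrac12\sum_{i\in\cE}M_i\mu_i\|s\|\le\chi .
\]
The right side of \eqref{kkt} has norm at most $N_\omega(\mu)+\chi$, which proves
\eqref{res}.
\end{proof}

For the rest of this section we put
\[
 \kappa=\epsilon+\omega,\qquad A=G+\max_{1\le i\le m}(\epsilon_i+\omega_i+M_i).
\]

\begin{cor}\label{cert}
In a $\xi$-consistent run, $x_k\in C(\xi,\kappa,\delta_k)$ with multiplier
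$\lambda_k$, for every $k$. More precisely,
\begin{equation}\label{trueres}
 \|g_k+J_k^T\lambda_k\|\le N_\kappa(\lambda_k)+2\chi_k .
\end{equation}
If $\|s_k\|\le1$, then
\begin{equation}\label{small}
 \|\lambda_k/\rho_k-V(z_k)\|_\infty\le A\|s_k\|,\qquad
 z_{k,i}\ge-A\|s_k\|\quad\mbox{if $i\in\cI$ and $\lambda_{k,i}>0$},
\end{equation}
and consequently
\begin{equation}\label{deltak}
 \delta_k\le(2+A/b)\,\chi_k+\|\lambda_k\|/\rho_k .
\end{equation}
\end{cor}

\begin{proof}
Inequality \eqref{trueres} follows from \eqref{res} and \eqref{noise}. Together
with \eqref{stop} and \eqref{consistent} it gives the first claim, because $V_i$
is 1-Lipschitz. If $\|s\|\le1$, then $|p_i-z_i|+r_i\le A\|s\|$. The first part of
\eqref{small} now follows from \eqref{lammu}, and the second from $p_i+r_i>0$.
Finally $\|s\|\le\chi/b$, which yields \eqref{deltak}.
\end{proof}

\subsection{Merit Function Decrease and the Penalty Parameter}

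Our merit function is built from the predicted objective and the clipped values,
\[
 \Phi_k=F_k+\tfrac12\rho_k\|V(z_k)\|^2 .
\]
The next lemma shows that it decreases with no additive noise term.

\begin{lem}\label{decrease}
For every $k$ we have $\|V(z_{k+1})\|\le\|\mu_k\|/\rho_k$ and
\begin{equation}\label{dec}
 F_{k+1}+\frac{\|\mu_k\|^2}{2\rho_k}\le\Phi_k-\tfrac12\chi_k\|s_k\| .
\end{equation}
Hence
\begin{equation}\label{dec2}
 \Phi_{k+1}\le\Phi_k-\tfrac12\chi_k\|s_k\|+
 \begin{cases}\|\mu_k\|^2/(2\rho_k)&\mbox{at a doubling iteration,}\\
 0&\mbox{otherwise.}\end{cases}
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from Step~2 and \eqref{wdef}. By Lemma~\ref{opt},
$\mu_iw_i=\lambda_ip_i+\mu_ir_i$ and $\lambda_iz_i\le\mu_i|V_i(z_i)|$. Convexity
of the square therefore gives
\[
 \tfrac\rho2\big(w_i^2-V_i(z_i)^2\big)\le\mu_i\big(w_i-|V_i(z_i)|\big)
 \le\lambda_i\tilde a_i^Ts+\mu_ir_i .
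\]
We sum over $i$, add $\tilde g^Ts+r_0$, and use \eqref{kkt} to obtain
\begin{align*}
 F_{k+1}+\frac{\|\mu\|^2}{2\rho}-\Phi_k
 &\le(\tilde g+\tilde J^T\lambda)^Ts+N_\omega(\mu)\|s\|+\tfrac12N_M(\mu)\|s\|^2\\
 &=-B\|s\|^2+\tfrac12N_M(\mu)\|s\|^2\ \le\ -\tfrac12B\|s\|^2 .
\end{align*}
This is \eqref{dec}, and \eqref{dec2} follows from it and the first claim.
\end{proof}

In a consistent run we set $\Delta_0=\Phi_0-F_\low$.

\begin{lem}\label{rho}
A $\xi$-consistent run has infinitely many doubling iterations, and
\begin{equation}\label{crude}
 \|\mu_k\|\le\rho_k\sqrt{2\Delta_0/\rho_0}\qquad\mbox{for all } k .
\end{equation}
\end{lem}

\begin{proof}
Since $\rho_{k+1}\ge\rho_k$ and $F_{k+1}\ge F_\low$, Lemma~\ref{decrease} gives
\[
 \frac{\Phi_{k+1}-F_\low}{\rho_{k+1}}
 \le\frac{F_{k+1}-F_\low}{\rho_k}+\frac{\|\mu_k\|^2}{2\rho_k^2}
 \le\frac{\Phi_k-F_\low}{\rho_k}.
\]
All three expressions are thus at most $\Delta_0/\rho_0$, which proves
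\eqref{crude}. Suppose that $\rho_k=\rho$ for all large $k$. Then $\{B_k\}$ is
bounded by \eqref{crude}, and $\chi_k\|s_k\|=\chi_k^2/B_k>1/(\rho^2B_k)$ for large
$k$. By \eqref{dec2} we get $\Phi_k\to-\infty$, contradicting $\Phi_k\ge F_\low$.
\end{proof}

\subsection{Bounds on the Multipliers}

To control the increases in \eqref{dec2} we use Assumption~\ref{a4}, with
constants that satisfy
\begin{equation}\label{margin}
 \sigma:=\gamma-\bar\kappa>0,\qquad \zeta>\xi_i\quad\mbox{for all } i\in\cI .
\end{equation}
Fix $s_*\in(0,1]$ such that $\xi_i+As_*\le\zeta$ for all $i\in\cI$.

\begin{lem}\label{mult}
Suppose that a $\xi$-consistent run satisfies Assumption~\ref{a4} and
\eqref{margin}. Then there is a constant $\Lambda$ such that
\begin{itemize}
\item[(a)] $\|\lambda_k\|\le\Lambda$ whenever $\chi_k\le\min\{1,bs_*\}$;
\item[(b)] $\|\lambda_k\|\le\|\mu_k\|\le\Lambda$ whenever
 $\|s_k\|\le1/(b\rho_k)$, and in particular at every doubling iteration.
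\end{itemize}
Furthermore,
\begin{equation}\label{sum}
 \sum_{k=0}^\infty\chi_k\|s_k\|\le S:=2\Delta_0+2\Lambda^2/\rho_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\|s_k\|\le s_*$. By \eqref{small} and \eqref{consistent}, we have
$c_i(x_k)\ge-\zeta$ whenever $i\in\cI$ and $\lambda_{k,i}>0$. So
Assumption~\ref{a4} applies to $\lambda_k$, and \eqref{trueres} yields
\begin{equation}\label{lam}
 \sigma\|\lambda_k\|\le G+\kappa_0+2\chi_k .
\end{equation}
As $\|s_k\|\le\chi_k/b$ for every $k$, part (a) holds for any
$\Lambda\ge(G+\kappa_0+2)/\sigma$.

For (b), let $\hat\rho=\max\{1/(bs_*),\,4\bar M/(b\sigma)\}$. If
$\rho_k\le\hat\rho$, then $\|\mu_k\|\le\hat\rho\sqrt{2\Delta_0/\rho_0}$ by
\eqref{crude}. Otherwise $\|s_k\|\le s_*\le1$ and $\bar M\|s_k\|\le\sigma/4$. Using
$\rho_k\|s_k\|\le1/b$ in \eqref{lammu} and in the definition of $\chi_k$, we find
\[
 \|\mu_k\|\le\|\lambda_k\|+\frac{\bar\omega+\bar M}{b},\qquad
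 \chi_k\le b+M_0+\frac{\bar\omega^2}{b}+\frac\sigma4\|\mu_k\| .
\]
Combining these bounds with \eqref{lam} gives
\[
 \frac\sigma2\|\mu_k\|\le G+\kappa_0+2\Big(b+M_0+\frac{\bar\omega^2}{b}\Big)
 +\frac{\sigma(\bar\omega+\bar M)}{b}.
\]
We take for $\Lambda$ the largest of the three bounds obtained. The penalty
parameters at the doubling iterations are $\rho_0,2\rho_0,4\rho_0,\dots$, so the
increases in \eqref{dec2} add up to at most $\Lambda^2/\rho_0$. Summing
\eqref{dec2} proves \eqref{sum}.
\end{proof}

\subsection{The Main Convergence Result}

We first treat an arbitrary consistent run, since this generality is needed in
Section~\ref{ext}.

\begin{prop}\label{general}
Suppose that a $\xi$-consistent run satisfies Assumption~\ref{a4} and
\eqref{margin}, and let $\delta>0$. Then $x_k\in C(\xi,\kappa,\delta)$ for all
sufficiently large $k$, and every limit point of $\{x_k\}$ lies in
$C(\xi,\kappa,0)$. Moreover, $\delta_K\le\delta$ for some
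\begin{equation}\label{count}
 K\le SR^2\big(b+M_0+\bar M\Lambda+R\bar\omega^2\big)+\log_2(R/\rho_0),
\end{equation}
where $R=2\max\{\rho_0,\ 1/b,\ (2+A/b+\Lambda)/\delta\}$.
\end{prop}

\begin{proof}
Choose $0<\eta\le\min\{1,bs_*\}$ with $(2+A/b)\eta\le\delta/4$, and call $k$
\emph{good} if $\chi_k\le\eta$. By Lemma~\ref{rho}, $\rho_k\to\infty$. Thus all
late doubling iterations are good, and there are infinitely many good indices. By
\eqref{deltak} and Lemma~\ref{mult}(a), every sufficiently large good index $j$
satisfies
\begin{equation}\label{good}
 x_j\in C(\xi,\kappa,\delta/2)\quad\mbox{with multiplier }\lambda_j,\qquad
 \|\lambda_j\|\le\Lambda .
\end{equation}
By \eqref{sum}, the steps taken at the other iterations have total length at most
$S/\eta$. Let $j(k)$ be the first good index not less than $k$. Then
$t_k=\|x_k-x_{j(k)}\|$ is bounded by the tail of a convergent series, so
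$t_k\to0$. When we move from $x_{j(k)}$ to $x_k$ and keep the multiplier
$\lambda_{j(k)}$, the value $c_i$ changes by at most $Gt_k+L_it_k^2/2$ and the
vector $g+J^T\lambda_{j(k)}$ by at most $(L_0+\bar L\Lambda)t_k$. Hence
\eqref{good} implies that $x_k\in C(\xi,\kappa,\delta)$ for all large $k$, with a
multiplier of norm at most $\Lambda$. Since $\Lambda$ does not depend on $\delta$,
the claim about limit points follows by letting $\delta\to0$ and taking a
convergent subsequence of multipliers.

Now let $K$ be the first doubling iteration with $\rho_K\ge R/2$. Then
$\rho_K\le R$, $\chi_K\le1/\rho_K$ and $\|s_K\|\le1/(b\rho_K)\le1$. By
\eqref{deltak} and Lemma~\ref{mult}(b),
$\delta_K\le(2+A/b+\Lambda)/\rho_K\le\delta$. At most $\log_2(R/\rho_0)$ doubling
iterations precede $K$. At any other $k<K$ we have $\chi_k>1/\rho_k\ge1/R$. If
$\|s_k\|>1/(b\rho_k)$, then $\chi_k\|s_k\|\ge1/(bR^2)$. If not,
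Lemma~\ref{mult}(b) bounds $B_k$, and
\[
 \chi_k\|s_k\|=\frac{\chi_k^2}{B_k}\ge
 \frac{1}{R^2(b+M_0+\bar M\Lambda+R\bar\omega^2)} .
\]
The last lower bound is therefore valid in both cases, and \eqref{count} follows
from \eqref{sum}.
\end{proof}

Taking $\omega=\epsilon$ gives the main result of the paper.

\begin{thm}\label{main}
Let Algorithm~\ref{alg} be run with $\omega=\epsilon$ and $M\ge L$. Suppose that
Assumptions~\ref{a1}--\ref{a4} hold, with $\gamma>2\bar\epsilon$ and $\zeta>e_i$
for $i\in\cI$.
\begin{itemize}
\item[(i)] For every $\delta>0$, all but finitely many iterates lie in
 $C(e,2\epsilon,\delta)$. Every limit point lies in $C(e,2\epsilon,0)$.
\item[(ii)] For every $k$ we have $x_k\in C(e,2\epsilon,\delta_k)$. For
 $\delta\in(0,1]$, the test $\delta_k\le\delta$ is met within
 $O(\delta^{-2}+\bar\epsilon^{\,2}\delta^{-3})$ iterations, the explicit bound
 being \eqref{count}.
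\end{itemize}
\end{thm}

\begin{proof}
The run is $e$-consistent by Lemma~\ref{clip}, and $\kappa=2\epsilon$. Apply
Corollary~\ref{cert} and Proposition~\ref{general}.
\end{proof}

\subsection{Singular Jacobians and Unknown Constants}\label{ext}

Without Assumption~\ref{a4} the stop test remains valid. It can fail to be met
only if the method approaches stationary points of the infeasibility measure, up
to the same perturbation of the gradients.

\begin{thm}\label{nocq}
Let $\omega=\epsilon$ and $M\ge L$, and suppose that
Assumptions~\ref{a1}--\ref{a3} hold. Then $x_k\in C(e,2\epsilon,\delta_k)$ for all
$k$.
\begin{itemize}
\item[(i)] Either $\liminf\delta_k=0$, or else, along the doubling iterations, the
 vectors $v_k=V(z_k)$ satisfy
 \[
  \liminf\|v_k\|>0,\qquad
  \limsup\Big(\|J_k^Tv_k\|-2\sum_{i=1}^m\epsilon_i|v_{k,i}|\Big)\le0 .
 \]
\item[(ii)] Suppose that $f\ge f_\low$ on $\R^n$ and $|V_i(c_i(x_0))|\le e_i$ for
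 $i=1,\dots,m$, and let $\delta>0$. If the method is started with
 $z_0=\tilde c(x_0)-V(\tilde c(x_0))$ and $\rho_0\ge2(f(x_0)-f_\low)/\delta^2$,
 then $\delta_k\le\delta$, and so $x_k\in C(e,2\epsilon,\delta)$, for some $k$.
\end{itemize}
\end{thm}

\begin{proof}
Lemmas~\ref{clip} and \ref{rho} and Corollary~\ref{cert} do not use
Assumption~\ref{a4}. This gives the first claim, and shows that $\chi_k\to0$ and
$s_k\to0$ along the doubling iterations. By \eqref{small}, along these iterations
\[
 \delta_k\le\|v_k\|_\infty+o(1),\qquad \lambda_k/\rho_k-v_k\to0 .
\]
If $\liminf\|v_k\|=0$ we are in the first case of (i). Otherwise we divide
\eqref{trueres} by $\rho_k\to\infty$ and obtain the second case.

In (ii), each $z_{0,i}$ equals $\tilde c_i(x_0)$ or $0$. It differs from
$\tilde c_i(x_0)$ only if $i\in\cE$ or $\tilde c_i(x_0)>0$, and then
$|c_i(x_0)|\le e_i$. So $|z_{0,i}-c_i(x_0)|\le e_i$, which is the only property of
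$z_0$ used above. Now $V(z_0)=0$, and we may take $\Delta_0=f(x_0)-f_\low$.
Lemma~\ref{decrease} and \eqref{crude} give $\|V(z_k)\|\le\delta$ for all $k$. The
other two terms in \eqref{stop} are below $\delta$ at all late doubling
iterations.
\end{proof}

Suppose next that, as in \cite{OBN}, only the noise levels $e_0,\dots,e_m$ of the
function values are known. Choose any $\omega^0,M^0>0$ and start with
$\omega_i=\omega^0$ and $M_i=M^0$ for all $i$. At each iterate check the
computable conditions
\begin{equation}\label{test}
 \tilde f(x_k)-\tilde f(x_0)\le F_k-F_0+2e_0,\qquad
 |z_{k,i}-\tilde c_i(x_k)|\le2e_i\quad(i=1,\dots,m).
\end{equation}
If one of them fails, double $\omega$ and $M$ and restart Algorithm~\ref{alg} with
the current point as $x_0$.

\begin{cor}\label{adaptive}
This procedure restarts finitely often, and the final common value of the
$\omega_i$ is at most
\[
 \omega^*=\max\Big\{\omega^0,\ \ 2\max_i\epsilon_i,\ \
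 2\omega^0\max_iL_i/M^0\Big\}.
\]
Let $\kappa^*_i=\epsilon_i+\omega^*$. If Assumptions~\ref{a1}--\ref{a4} hold with
$\gamma>\bar\epsilon+\sqrt m\,\omega^*$ and $\zeta>3e_i$ for $i\in\cI$, then for
every $\delta>0$ all but finitely many iterates lie in $C(3e,\kappa^*,\delta)$.
\end{cor}

\begin{proof}
By Lemma~\ref{clip}, \eqref{test} cannot fail once $\omega\ge\epsilon$ and
$M\ge L$. This proves the first claim. In the last run \eqref{test} always holds,
so $F_k\ge f(x_k)-4e_0$ and $|z_{k,i}-c_i(x_k)|\le3e_i$. That run is
$3e$-consistent, and Proposition~\ref{general} applies.
\end{proof}

\subsection{Discussion}

The noise bounds of \cite{OBN}, recalled in Section~\ref{ls}, imply \eqref{noise}
with $e_0=\epsilon_f$, $\epsilon_0=\epsilon_g$, and $e_i=\epsilon_c$,
$\epsilon_i=\epsilon_J$ for $i\ge1$. Let $\cI=\emptyset$ and
$\gamma>2\sqrt m\,\epsilon_J$. A multiplier that places $x_k$ in
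$C(e,2\epsilon,\delta)$ satisfies
$(\gamma-2\sqrt m\,\epsilon_J)\|\lambda\|\le G+2\epsilon_g+\delta$, and
$\|Pg\|\le\|g+J^T\lambda\|$. Theorem~\ref{main} therefore gives
\[
 \limsup_{k\to\infty}\|c_k\|_\infty\le\epsilon_c,\qquad
 \limsup_{k\to\infty}\|P_kg_k\|\le
 2\epsilon_g+\frac{2\sqrt m\,\epsilon_J\,(G+2\epsilon_g)}{\gamma-2\sqrt m\,\epsilon_J},
\]
which is \eqref{newOBN}. Corollary~\ref{adaptive} gives the orders $O(\epsilon_c)$
and $O(\epsilon_g+\epsilon_J+\omega^0)$ using only the information available to
the method of \cite{OBN}, where $\omega^0$ may be chosen as small as desired.

The limiting region $C(e,2\epsilon,0)$ does not involve the Lipschitz constants,
the starting point or any parameter of the algorithm. These affect only the
iteration count, whose constants do not deteriorate as the noise tends to zero.
For $\delta\ge\bar\epsilon^{\,2}$, which includes tolerances comparable to a small
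noise level, the count is $O(\delta^{-2})$. This is the optimal dimension-free
order even for unconstrained problems without noise \cite{CDHS}.

\section{Lower Bounds}\label{lb}

We now show that the region in Theorem~\ref{main} cannot be reduced. Fix $n>m$ and
numbers $L_i>0$, $e_i>0$, $\epsilon_i\ge0$. Call an equality constrained problem
\emph{admissible} if Assumption~\ref{a1} holds, $f$ is bounded below, all
gradients are bounded on $\R^n$, and $\inf_x\sigma_{\min}(J(x))>2\bar\epsilon$. A
\emph{method} is any deterministic rule that produces points $x_0,x_1,\dots$, each
after finitely many evaluations at points of its choice. It may use all the
constants just mentioned.

We say that $(\xi,\kappa)$ is \emph{attainable} if some method has the following
property: for every admissible problem, all evaluations satisfying \eqref{noise},
and every $\delta>0$, we have $x_k\in C(\xi,\kappa,\delta)$ for all large $k$.

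\begin{thm}\label{lower}
If $(\xi,\kappa)$ is attainable, then
\begin{equation}\label{nec}
 \xi_i\ge e_i\quad(i=1,\dots,m),\qquad
 \kappa_i\ge\min\big\{2\epsilon_i,\ \sqrt{2L_ie_i}\big\}\quad(i=0,\dots,m).
\end{equation}
In particular, if $2\epsilon_i^2\le L_ie_i$ for $i=0,\dots,m$, then $(\xi,\kappa)$
is attainable if and only if $\xi\ge e$ and $\kappa\ge2\epsilon$.
\end{thm}

\begin{proof}
The last statement follows from \eqref{nec} and Theorem~\ref{main}. To prove
\eqref{nec} we use problems that depend only on variables $(t,y)\in\R\times\R^m$.

\emph{Feasibility.} Start from $f=0$ and $c=\Gamma y$ with $\Gamma>2\bar\epsilon$,
and form two problems by adding $e_i$ or $-e_i$ to $c_i$. The exact data of the
unshifted problem are valid evaluations for both, and the method then produces the
same sequence for both. At each $x_k$, one of the two problems has
$|c_i(x_k)|\ge e_i$. For one of them this happens infinitely often, so
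$\xi_i\ge e_i$.

\emph{Stationarity.} Suppose that $\kappa_i<h<\min\{2\epsilon_i,\sqrt{2L_ie_i}\}$
for some $i\in\{0,\dots,m\}$ and some $h$. We construct a periodic function
$\varphi$. Over one period, the graph of $\varphi'$ consists of a triangle of
height $h$ and slopes $\pm L_i$, centered at $0$, followed by an inverted
isosceles triangle of the same area $h^2/L_i$ and of depth
$\min\{h,2\epsilon_i-h\}$. Then $\varphi'$ is $L_i$-Lipschitz and
$\varphi'\le\varphi'(0)=h$. With a suitable constant of integration,
\begin{equation}\label{bump}
 |\varphi|\le\frac{h^2}{2L_i}\le e_i,\qquad |\varphi'-(h-\epsilon_i)|\le\epsilon_i .
\end{equation}
Choose $\theta\in(0,1)$ with $\theta h>\kappa_i$, and then $\Gamma>2\bar\epsilon$
so large that
\[
 \Gamma\sqrt{1-\theta^2}\ge\bar\kappa+h,\qquad
 \Gamma\ge1+\max_{1\le j\le m}(\xi_j+e_j).
\]
We define a base problem with constraints $c=\Gamma y$ as follows. If $i=0$, let
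$f=0$, $\ell=1$ and $\lambda^*=0$. If $i\ge1$, take
$\ell>\kappa_0/(\theta h-\kappa_i)$ and let $\lambda^*$ be $\ell$ times the $i$th
unit vector. In this case let $f$ be a bounded function of $y_i$ whose derivative
is $L_0$-Lipschitz, has compact support, and equals $-\Gamma\ell$ on $[-1,1]$. In
both cases
\begin{equation}\label{gap}
 \theta h\ell>N_\kappa(\lambda^*).
\end{equation}

For $t^*\in\R$, let $\mathcal P(t^*)$ be the problem obtained by adding
$\varphi(t-t^*)$ to the function $c_i$ of the base problem (recall that $c_0=f$).
It is admissible, since $\sigma_{\min}(J)\ge\Gamma$. Let the evaluations return the
values and gradients of the base problem, except that $\partial c_i/\partial t$ is
reported as $h-\epsilon_i$. By \eqref{bump}, these evaluations are valid for every
$\mathcal P(t^*)$. The sequence $x_k=(t_k,y_k)$ produced by the method is thus
independent of $t^*$. We choose for $t^*$ a limit point of $\{t_k\}$ modulo the
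period of $\varphi$. Then $h_k:=\varphi'(t_k-t^*)\to h$ along a subsequence.

Suppose that $h_k\ge0$ and that $x_k\in C(\xi,\kappa,\delta)$ for
$\mathcal P(t^*)$, with multiplier $\lambda$ and $\delta\le1$. The choice of
$\Gamma$ forces $\|y_k\|_\infty\le1$. Hence, with the convention $\lambda_0=1$,
\[
 g_k+J_k^T\lambda=\big(\lambda_ih_k,\ \Gamma(\lambda-\lambda^*)\big).
\]
Put $d=\|\lambda-\lambda^*\|$, so that $|\lambda_i|\ge\ell-d$. By the
Cauchy--Schwarz inequality,
\[
 N_\kappa(\lambda^*)+\bar\kappa d+\delta\ \ge\ \|g_k+J_k^T\lambda\|
 \ \ge\ \theta|\lambda_i|h_k+\sqrt{1-\theta^2}\,\Gamma d
 \ \ge\ \theta\ell h_k+\bar\kappa d .
\]
Passing to the limit along the subsequence gives
$\theta h\ell\le N_\kappa(\lambda^*)+\delta$. For small $\delta$ this contradicts
\eqref{gap}.
\end{proof}

The term $\sqrt{2L_ie_i}$ in \eqref{nec} reflects the option of discarding a poor
gradient and using finite differences instead. With this option the lower bound is
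matched, up to an absolute constant, for all noise levels.

\begin{cor}\label{fd}
The pair given by $\xi=e$ and $\kappa_i=\min\{2\epsilon_i,\ 8\sqrt{2L_ie_i}\}$ is
attainable.
\end{cor}

\begin{proof}
Let $\eta_i=\sqrt{2L_ie_i}$. The central difference of $\tilde c_i$ along a unit
vector $u$, with step $t=\sqrt{2e_i/L_i}$, differs from $a_i^Tu$ by at most
$e_i/t+L_it/2=\eta_i$. Compute it for all $u$ in a finite $\frac12$-net of the unit
sphere, and choose a vector $\hat a_i$ for which each $\hat a_i^Tu$ is within
$\eta_i$ of the computed value. Such a vector exists, because $a_i$ is one. Then
$\|\hat a_i-a_i\|\le2\max_u|(\hat a_i-a_i)^Tu|\le4\eta_i$. Use $\hat a_i$ in place
of $\tilde a_i$ when $4\eta_i<\epsilon_i$, and apply Theorem~\ref{main}.
\end{proof}

The net has exponentially many points. Using only the $n$ coordinate directions
gives a gradient error of at most $\sqrt n\,\eta_i$, and hence the same result with
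$2\sqrt n$ in place of $8$.

\section{The Relaxed Line Search Method}\label{ls}

It remains to see how much of the gap between \eqref{old} and \eqref{newOBN} can be
closed without changing the method of \cite{OBN}. In this section $\cI=\emptyset$,
and we adopt the notation and hypotheses of that paper. The errors in $f$, $c$ and
$g$ are at most $\epsilon_f$, $\epsilon_c$ (in the $\ell_1$ norm) and
$\epsilon_g$, and $\|(\tilde J-J)d\|_1\le\epsilon_J\|d\|$ for all $d$, the four
constants being positive. Assumption~\ref{a1} holds,
$\sigma_{\min}(J_k)\ge\gamma>\epsilon_J$, $\|c_k\|_1\le C_c$, and $f_k,g_k,J_k$
are bounded.

Given $\beta_k\in[b_l,b_u]\subset(0,\infty)$ and $\tau,\nu\in(0,1)$, the method
computes
\[
 d_k=u_k+v_k,\qquad u_k=-\tilde P_k\tilde g_k/\beta_k,\qquad
 v_k=-\tilde J_k^T(\tilde J_k\tilde J_k^T)^{-1}\tilde c_k ,
\]
where $\tilde P_k$ projects onto the null space of $\tilde J_k$, together with
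$\hat\lambda_k=(\tilde J_k\tilde J_k^T)^{-1}\tilde J_k\tilde g_k$. If the positive
penalty parameter is below $\|\hat\lambda_k\|_\infty/(1-\tau)$, it is reset to
twice that number. Since $\{\hat\lambda_k\}$ is bounded, the parameter has a fixed
value $\pi$ for all $k\ge k_0$. Put
\[
 \phi=f+\pi\|c\|_1,\qquad D_k=\pi\|\tilde c_k\|_1-\tilde g_k^Td_k,\qquad
 \epsilon_\phi=\epsilon_f+\pi\epsilon_c,\qquad \epsilon_d=\epsilon_g+\pi\epsilon_J .
\]
Then $x_{k+1}=x_k+\alpha_kd_k$, where $\alpha_k$ is the first of
$1,\frac12,\frac14,\dots$ for which the observed merit function satisfies
\begin{equation}\label{armijo}
 \tilde\phi(x_k+\alpha d_k)\le\tilde\phi(x_k)-\nu\alpha D_k+2\epsilon_\phi .
\end{equation}
Stationarity is measured in \cite{OBN} by $\psi=\|Pg\|^2/b_u+\tau\pi\|c\|_1$. We
define
\begin{gather*}
 L_\phi=L_0+\pi\sum_{i=1}^mL_i,\qquad
 q=\min\Big\{b_l,\ \frac{\tau\pi(\gamma-\epsilon_J)^2}{C_c+\epsilon_c}\Big\},\qquad
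 \alpha_*=\min\Big\{1,\ \frac{(1-\nu)q}{2L_\phi}\Big\},\\
 T=\max\Big\{\frac{16\epsilon_d^2}{(1-\nu)^2q},\ \frac{8\pi\epsilon_c}{1-\nu},\
 \frac{8\epsilon_\phi}{\nu\alpha_*}\Big\}.
\end{gather*}

\begin{thm}\label{sharp}
Infinitely many iterates of the relaxed line search method satisfy
\begin{equation}\label{psib}
 \psi(x_k)\le2T+2\epsilon_d^2/b_u+\tau\pi\epsilon_c
 =O(\epsilon_f+\epsilon_c+\epsilon_g^2+\epsilon_J^2).
\end{equation}
At every $k\ge k_0$ for which \eqref{psib} fails,
$\phi(x_{k+1})\le\phi(x_k)-\nu\alpha_*T/2$.
\end{thm}

\begin{proof}
Let $k\ge k_0$ and drop the index. We have
$\tilde g^Td=-\beta\|u\|^2-\hat\lambda^T\tilde c$ and
$\|\hat\lambda\|_\infty\le(1-\tau)\pi$. Also $u\perp v$ and
$\|v\|\le\|\tilde c\|_1/(\gamma-\epsilon_J)$. Therefore
\begin{equation}\label{Dk}
 D\ge\beta\|u\|^2+\tau\pi\|\tilde c\|_1\ge q\|d\|^2 .
\end{equation}
Since $\|Pg\|\le\|g-J^T\hat\lambda\|\le\|\tilde P\tilde g\|+\epsilon_d$, the first
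inequality in \eqref{Dk} gives $\psi\le2D+2\epsilon_d^2/b_u+\tau\pi\epsilon_c$. So
$D>T$ whenever \eqref{psib} fails, and we assume this from now on.

For $\alpha\in(0,1]$, the identity
$c+\alpha Jd=(1-\alpha)c+\alpha(c-\tilde c)+\alpha(J-\tilde J)d$, the bound
$\|c\|_1\ge\|\tilde c\|_1-\epsilon_c$ and Assumption~\ref{a1} yield
\[
 \phi(x+\alpha d)-\phi(x)\le-\alpha D+\alpha\epsilon_d\|d\|+2\alpha\pi\epsilon_c
 +\tfrac12L_\phi\alpha^2\|d\|^2 .
\]
By \eqref{Dk} and $D>T$, the second and third terms are each at most
$(1-\nu)\alpha D/4$. The fourth is at most $(1-\nu)\alpha D/2$ if
$L_\phi\alpha\le(1-\nu)q$. All such $\alpha$ satisfy \eqref{armijo}, so
$\alpha_k\ge\alpha_*$. It now follows from \eqref{armijo} that
\[
 \phi(x_{k+1})-\phi(x_k)\le-\nu\alpha_*T+4\epsilon_\phi\le-\nu\alpha_*T/2 .
\]
As $\{\phi(x_k)\}$ is bounded below, this cannot hold for all large $k$.
\end{proof}

Two examples show what prevents this method from attaining \eqref{newOBN}. In
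both, $x=(t,y)\in\R^2$, $c=y$ and $y_0=0$, so that $\hat\lambda_k=0$ and the
iterates stay feasible.

\paragraph{The square root of the function noise is unavoidable.}
Let $f=t^2$ and $\beta_k=1$, let all evaluations be exact, and take
$t_0^2=\epsilon_\phi/(2\nu)$. The unit step maps $t_k$ to $-t_k$ and has
$D_k=4t_0^2$, so it satisfies \eqref{armijo}. Hence
$\|P_kg_k\|=\sqrt{2\epsilon_\phi/\nu}$ for all $k$, however small $\epsilon_g$ and
$\epsilon_J$ are.

\paragraph{The subsequence is unavoidable.}
Let $\epsilon_g\le1$ and $\epsilon_g^2\le4\epsilon_f$. Take a periodic function
$f(t)$ with values in $[0,3]$ and a 1-Lipschitz derivative, such that
$-1\le f'\le\epsilon_g/2$ and $f'=-1$ on an interval of length $2$. Such a function
descends steeply and then climbs back slowly. Let $f'$ be observed as
$f'-\epsilon_g$, let all other evaluations be exact, and set
$\beta_k=\beta=1/(1-\nu)$. The step in $t$ is
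$d=(\epsilon_g-f')/\beta\in[\epsilon_g/(2\beta),\,2]$, with $D=\beta d^2$, and
\[
 f(t+d)-f(t)\le(\epsilon_g-\beta d)d+\tfrac12d^2
 =-\nu D+\epsilon_gd-\tfrac12d^2\le-\nu D+\tfrac12\epsilon_g^2 .
\]
Thus the unit step is always accepted. The iterates move to infinity and land in
the steep interval of each successive period. Hence $\|P_kg_k\|=1$ infinitely
often, although the noise may be arbitrarily small and the other constants in the
hypotheses do not depend on it.

\section{Final Remarks}

When the gradients are accurate enough that $2\epsilon_i^2\le L_ie_i$, the best
accuracy that can be guaranteed under bounded noise has a simple description: the
noise level in each constraint value, and twice the noise level in each gradient.
It is attained by clipping the observed constraint values and computing steps that
are safe against the remaining error. This removes the need to relax the decrease
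condition, and the relaxation is what produces the square root in the first example
of Section~\ref{ls}.

Some questions remain. For larger gradient errors, our upper and lower bounds
differ by a factor of up to $8$. The exact constants are proved for the
componentwise noise model \eqref{noise} and for deterministic methods, and our way
of attaining them requires bounds on $\epsilon$ and $L$. Convergence of the whole
sequence requires $\gamma>2\bar\epsilon$, which is stronger than the condition
$\gamma>\epsilon_J$ in \cite{OBN}; without it we have only Theorems~\ref{nocq} and
\ref{sharp}. We do not know whether the term $\bar\epsilon^{\,2}\delta^{-3}$ in the
complexity bound is necessary. Finally, this study is theoretical, and the
practical performance of Algorithm~\ref{alg} has not been tested.

\end{document}
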